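\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title{Slow-to-Start Traffic Model: \\ An Elementary Proof of the Scaling Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the slow-to-start model, cars start from a Poisson process of intensity
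$\lambda$ on the line, travel at unit speed, and need an exponential time to
restart after each stop. Ferrari and Rolla showed that the rescaled traffic jams
are described by coalescing Brownian motions when $\lambda>1$, and by coalescing
Brownian motions reflected on a Brownian path when $\lambda=1$. We give one short
proof for both regimes. It follows finitely many paths with Donsker's theorem and
separates nearby jams with the reflection principle, and it makes no use of the
Brownian web or of dual paths. It also shows that the convergence holds without a
lower cutoff on the size of the jams.
\end{abstract}

\section{Introduction}

The slow-to-start model describes point-like cars driving leftwards on a one-lane
road $\R$. A car is either at rest or moving at unit speed. It stops on reaching a
car at rest, and once the way is clear it needs an exponential time to get going
again. At the beginning all cars are at rest, at the points of a Poisson process of
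intensity $\lambda$. C\'aceres, Ferrari and Pechersky~\cite{CFP07} introduced the
model and analyzed the case $\lambda<1$ through an $M/M/1$ queue. Related lattice
models are studied in~\cite{GG01,SS19}. Ferrari and Rolla~\cite{FR20} found the
scaling limits of the traffic jams for $\lambda\ge1$. The purpose of this note is to
prove their two limit theorems by elementary means.

\paragraph{Informal description of results}

A jam that survives until time $t$ holds about $\sqrt t$ cars. Such jams are about
$\sqrt t$ apart in the saturated regime $\lambda>1$, and about $t$ apart in the
critical regime $\lambda=1$. In both regimes their sizes are the gaps in an ordered
family of coalescing walks, and the limit is given by the gaps in the corresponding
family of Brownian motions.

The proof in~\cite{FR20} embeds the walks in a collection of forward and backward
paths that converges to the double Brownian web~\cite{FINR04}. It then uses the
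classification of the points of the web to show that the jams are an almost surely
continuous function of this collection. It is written for $\lambda=1$, and the proof
for $\lambda>1$ is omitted.

We cut the road into short cells instead. A cell of macroscopic length $\delta$
contains two long-lived jams with probability $O(\delta^{3/2})$, so typically no
cell does. The size of the jam in a cell is then the gap between the two walks
started at its endpoints, and we only need convergence of finitely many walks at a
time.

\paragraph{The model}

Let $\y=\{y_j:j\in\Z\}$ be a Poisson process of intensity $\lambda$, indexed
increasingly with $y_0\le0<y_1$. Car $j$ has position $\pi_j(t)$ and speed
$v_j(t)\in\{0,1\}$, with $v_j(0)=0$ and $\pi_j(t)=y_j-\int_0^tv_j(s)\,ds$. It is
\emph{blocked} when $\pi_j(t)=\pi_{j-1}(t)$, and then $v_j(t)=0$. While it is not
blocked, its speed changes from $0$ to $1$ at rate one and never from $1$ to $0$.
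We write $N_t(y)$ for the number of cars at rest at $y$ at time $t$. The
\emph{traffic jams} are the points where $N_t(y)>0$.

\paragraph{Scaling limits}

Assume $\lambda\ge1$. For $L>0$ put
\[
N^L_t(y)=\frac{N_{Lt}(\ell y)}{\sqrt L},
\qquad\text{where}\qquad
\ell=
\begin{cases}
\sqrt L/(\lambda-1), & \lambda>1,\\
L, & \lambda=1.
\end{cases}
\]
Let $\kappa_L=\ell/L$ and $\kappa=\lim_{L\to\infty}\kappa_L$. Thus $\kappa=0$ in the
saturated regime and $\kappa=1$ in the critical one.

The limit is built from paths $B^x=(B^x_s)_{s\ge\kappa x}$, $x\in\R$. For
$\lambda>1$ these are Arratia's coalescing Brownian motions~\cite{Arr79}, with
$B^x_0=x$. For $\lambda=1$ they are coalescing Brownian motions started at the
points $(x,W_x)$ on the graph of a Brownian motion $W$, and reflected so as to stay
below $W$. Explicitly, the joint law of the paths started from $x_1<\dots<x_n$ is
the following. Take independent two-sided standard Brownian motions
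$W,X^1,\dots,X^n$, and for $s\ge\kappa x_k$ set
\begin{equation}
\label{eq:R}
R^k_s=
\begin{cases}
x_k+X^k_s, & \lambda>1,\\[2pt]
\displaystyle\inf_{x_k\le r\le s}\bigl(W_r+X^k_s-X^k_r\bigr), & \lambda=1.
\end{cases}
\end{equation}
The second line is Skorokhod's formula for reflection. Now apply the
\emph{coalescing rule}: $B^{x_n}=R^n$ and, for $k=n-1,\dots,1$, the path $B^{x_k}$
follows $R^k$ until the first time $\tau_k$ at which $R^k$ meets $B^{x_{k+1}}$, and
follows $B^{x_{k+1}}$ from then on.

Since $B^x_s$ is non-decreasing in $x$, it has one-sided limits $B^{y\pm}_s$, and
these can be computed along any countable dense set. For $t>0$ define
\begin{equation}
\label{eq:limit}
N^\infty_t(y)=B^{y+}_{\kappa y+t}-B^{y-}_{\kappa y+t}.
\end{equation}

Fix a finite set of times $\bt\subseteq(0,\infty)$, a number $M>0$ and a cutoff
$\varepsilon\ge0$. Let $A=[\varepsilon,\infty)\setminus\{0\}$ and, for $L\le\infty$,
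\[
\cP^L=\bigl\{(t,y,N^L_t(y))\,:\,t\in\bt,\ |y|\le M,\ N^L_t(y)\in A\bigr\}.
\]
We identify a finite set with its counting measure, and give finite measures the
topology of weak convergence.

\begin{theo}
\label{theo:main}
Let $\lambda\ge1$. For all $\bt$, $M$ and $\varepsilon$ as above, $\cP^\infty$ is
a.s.\ finite and
\[
\cP^L\ \stackrel{\rm d}\longrightarrow\ \cP^\infty
\qquad\text{as } L\to\infty .
\]
\end{theo}

For $\varepsilon>0$ this is the convergence of ``compact restrictions of
finite-dimensional time projections'' stated in Theorems~1.4 ($\lambda>1$) and~1.7
($\lambda=1$) of~\cite{FR20}, where $N^\infty_t$ is called $m_t$ and $n_t$,
respectively. The case $\varepsilon=0$ adds that no jam of size $o(\sqrt L)$ is lost
in the limit.

In \S\ref{sec:walks} we express the jams as gaps between walks. This representation
is due to~\cite{FR20} and extends the queueing picture of~\cite{CFP07}; we derive it
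from a construction with one clock per car. In \S\ref{sec:interval} we estimate the
jams in a short interval. There we use the classical device of counting coalescing
walks through two-walk meeting probabilities, see for instance~\cite{BG80}. Bounds
on the survival of three paths are also familiar from the convergence criteria for
the Brownian web~\cite{FINR04,CSST15}. The theorem is proved in \S\ref{sec:limits}.
Treating finitely many coalescing paths as a continuous function of independent ones
goes back to~\cite{Arr79}; for versions with reflection see~\cite{STW00,SSS14}. All
these ingredients are proved below, using only textbook facts about random walks and
Brownian motion~\cite{Kal02}.

\section{Clocks and coalescing reflected walks}
\label{sec:walks}

In this section we build the cars and the walks from the same Poisson processes.

\subsection{Construction with one clock per car}

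Let $\omega_j$, $j\in\Z$, be Poisson processes of intensity one on $\R$, independent
of each other and of $\y$. We call their points \emph{marks}. Give car $j$ a clock
that reads $\pi_j(t)+t$. This clock starts at $y_j$, runs at unit speed while the
car is at rest, and is frozen while the car moves. We let an unblocked car $j$ at
rest depart when its clock reaches a new mark of $\omega_j$.

The marks beyond the current readings have not been inspected, so departures occur
independently at rate one, as the model requires. The trajectories are well defined
because, until it reaches a given point $x$, car $j$ is affected only by the
finitely many cars that start in $(x,y_j)$. A moving car can stop only where another
car is already at rest, so all stops occur at points of $\y$.

\subsection{Traffic jams as gaps between walks}

Let $Y_s=\max\{j:y_j\le s\}$. For $x\in\R$, define a walk $(F^x_s)_{s\ge x}$ as
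follows. It starts at $F^x_x=Y_x$, and it jumps from level $j-1$ to level $j$ at a
mark $s\in\omega_j$, except that the jump is suppressed if $j>Y_s$. These walks are
ordered, $F^x_s\le F^{x'}_s\le Y_s$ for $x\le x'\le s$, and two of them stay
together once they meet.

\begin{prop}
\label{prop:gaps}
Almost surely, $N_t(y)=F^{y+}_{y+t}-F^{y-}_{y+t}$ for all $y\in\R$ and $t>0$.
\end{prop}

\begin{proof}
For $i\le j$, let $T(i,j)\in\omega_j$ be the reading of the clock of car $j$ when it
leaves or drives past $y_i$. For $i>j$ put $T(i,j)=-\infty$. We claim that, for
$i\le j$,
\begin{equation}
\label{eq:T}
T(i,j)\ \text{ is the first mark of $\omega_j$ after }\ y_j\vee T(i,j-1).
\end{equation}
This is clear for $i=j$, and we proceed by downward induction on $i$. Car $j$
reaches $y_i$ with reading $T(i+1,j)$. Note that any clock located at $y_i$ at time
$t$ reads $y_i+t$. So if $T(i+1,j)<T(i,j-1)$, car $j$ is blocked until its clock
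reads $T(i,j-1)$ and leaves at its next mark, which gives~\eqref{eq:T}. Otherwise,
since ties have probability zero, it drives past and $T(i,j)=T(i+1,j)$. By induction
this is the first mark of $\omega_j$ after $y_j\vee T(i+1,j-1)$, and~\eqref{eq:T}
follows from $T(i+1,j-1)\le T(i,j-1)<T(i+1,j)$.

For $x\in[y_{i-1},y_i)$, the times at which $F^x$ reaches the levels $j\ge i$ obey
the same recursion~\eqref{eq:T}. Hence $F^x_s\ge j$ if and only if $T(i,j)\le s$. In
particular, both sides of the identity vanish when $y\notin\y$. For $y=y_i$, car $j$
is at rest at $y$ at time $t$ if and only if $T(i+1,j)\le y+t<T(i,j)$, that is,
$F^{y-}_{y+t}<j\le F^{y+}_{y+t}$.
\end{proof}

In terms of the rescaled walks $B^{L,x}_s=(F^{\ell x}_{Ls}-Ls)/\sqrt L$, defined for
$s\ge\kappa_Lx$, the proposition reads
\begin{equation}
\label{eq:gaps}
N^L_t(y)=B^{L,y+}_{\kappa_Ly+t}-B^{L,y-}_{\kappa_Ly+t}.
\end{equation}
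With $B^{\infty,x}=B^x$ and $\kappa_\infty=\kappa$, this also holds for $L=\infty$,
by~\eqref{eq:limit}.

The joint law of $Y$ and $F^{x_1},\dots,F^{x_n}$, for $x_1<\dots<x_n$, is easy to
describe. Walks at different levels use different $\omega_j$. So, given $Y$, they
attempt jumps at rate one, independently until they meet. We therefore get the right
law by applying the coalescing rule to the paths
\begin{equation}
\label{eq:Rdiscrete}
s\ \mapsto\ \inf_{x_k\le r\le s}\bigl(Y_r+\Pi^k_s-\Pi^k_r\bigr),
\end{equation}
where $\Pi^1,\dots,\Pi^n$ are rate-one Poisson counting processes vanishing at $0$,
independent of each other and of $Y$. Indeed, the path~\eqref{eq:Rdiscrete} starts
at $Y_{x_k}$ and makes those jumps of $\Pi^k$ that do not take it above $Y$.

\section{Traffic jams in a short interval}
\label{sec:interval}

In this section we show that a short interval rarely contains two jams, and that the
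size of a jam is rarely close to a given value. We write $C$ for constants that
depend only on $\lambda$.

Let $\theta>0$, and let $I=[a,b]$ have length $\delta\le\min\{\theta,1\}$. Take $L$
so large that $\kappa_L\le1\le\ell\delta$. We inspect the paths started from $I$ at
time $r_L=\kappa_Lb+\theta$. For $t\ge3\theta$ define
\begin{equation}
\label{eq:cell}
\begin{aligned}
K^L_I&=\#\bigl\{B^{L,x}_{r_L}:x\in I\bigr\}-1,\\
y^L_I&=\inf\bigl\{x\in I:B^{L,x}_{r_L}=B^{L,b}_{r_L}\bigr\},\\
m^L_{I,t}&=B^{L,b}_{\kappa_Ly^L_I+t}-B^{L,a}_{\kappa_Ly^L_I+t}.
\end{aligned}
\end{equation}
So $K^L_I$ is the number of gaps still open at time $r_L$. When there is exactly
one, $y^L_I$ and $m^L_{I,t}$ are the position and the size of the corresponding jam.
Note that
\begin{equation}
\label{eq:later}
\kappa_Ly+t\ge r_L+\theta\qquad\text{for all } y\in I .
\end{equation}

\begin{lemma}
\label{lemma:count}
$P(K^L_I\ge1)\le C(\delta/\theta)^{1/2}$ and $P(K^L_I\ge2)\le C(\delta/\theta)^{3/2}$.
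\end{lemma}

\begin{proof}
Let $q=Y_{\ell b}-F^{\ell a}_{\ell b}$. If $\lambda>1$, we bound $q$ by
$Y_{\ell b}-Y_{\ell a}$, a Poisson variable of mean
$\lambda\ell\delta\le C\sqrt{L\delta}$. If $\lambda=1$, then by~\eqref{eq:Rdiscrete}
$q$ is distributed as the maximum of a rate-two simple symmetric random walk run for
time $L\delta$, and we use Doob's inequality. In both cases
\begin{equation}
\label{eq:q}
E[q^4]\le C(L\delta)^2 .
\end{equation}

At time $\ell b$, each walk $F^x$ with $x\in[\ell a,\ell b]$ is at one of the $q+1$
levels from $F^{\ell a}_{\ell b}$ to $Y_{\ell b}$. From each of these levels start a
\emph{free} walk, which uses the same marks but has no jump suppressed. Let $K+1$ be
the number of distinct positions of the free walks after a further time $u=L\theta$.
Then $K^L_I\le K$. Indeed, suppose that $F^x<F^{x'}$ at time $\ell b+u$. Then $F^x$
has been strictly below $Y$ since time $\ell b$, so it agrees with its free walk,
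whereas $F^{x'}$ is at or below its own. Hence these two free walks have not met.

Given their starting levels, the free walks are rate-one Poisson processes,
independent until they meet. Let $S$ be the difference of two independent Poisson
variables of mean $u$, and let $g_k=P(S=k)$. By the reflection principle, two free
walks started at distance $d$ are still apart after time $u$ with probability
$p(d)=\sum_{-d<k\le d}g_k$. Looking at the two extreme walks gives
$P(K\ge1\mid q)=p(q)$. Looking at the $q$ pairs of neighbors gives
$E[K\mid q]=q\,p(1)$. Since
\[
g_k=\frac1{2\pi}\int_{-\pi}^{\pi}\cos(k\xi)\,e^{-2u(1-\cos\xi)}\,d\xi ,
\]
the bounds $1-\cos\xi\ge\xi^2/5$ and $1-\cos(k\xi)\le k^2\xi^2/2$ yield
$g_0\le Cu^{-1/2}$ and $0\le g_0-g_k\le Ck^2u^{-3/2}$. Therefore
$P(K\ge1\mid q)\le Cqu^{-1/2}$. Moreover, as $\one\{K\ge2\}\le K-\one\{K\ge1\}$,
\[
P(K\ge2\mid q)\ \le\ q\,p(1)-p(q)\ \le\sum_{-q<k\le q}(g_0-g_k)\ \le\ Cq^3u^{-3/2}.
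\]
Taking expectations and using~\eqref{eq:q} finishes the proof.
\end{proof}

\begin{lemma}
\label{lemma:size}
For every interval $J\subseteq(0,\infty)$ of length $|J|$,
\[
P(m^L_{I,t}\in J)\le C\theta^{-1/2}\bigl(|J|+L^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Condition on $\y$ and on the marks up to time $r=Lr_L$. This determines $y^L_I$, and
hence the time $s=\ell y^L_I+Lt$. By~\eqref{eq:later}, $s-r\ge L\theta$. From time
$r$ until it meets $F^{\ell b}$, the walk $F^{\ell a}$ is strictly below $Y$, so we
may take its increments to be those of a rate-one Poisson process $\Pi$ independent
of $F^{\ell b}$. If $m^L_{I,t}\in J$, the two walks have not met by time $s$, and so
\[
F^{\ell b}_s-F^{\ell a}_r-(\Pi_s-\Pi_r)\in\sqrt L\,J .
\]
Given $F^{\ell b}$, this leaves at most $\sqrt L\,|J|+1$ values for the Poisson
variable $\Pi_s-\Pi_r$. Each of them has probability at most $C(L\theta)^{-1/2}$.
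\end{proof}

\section{Scaling limits}
\label{sec:limits}

In this section we prove Theorem~\ref{theo:main}. We let $L\to\infty$ along an
arbitrary sequence. Each path is extended as a constant to the left of its starting
time. Paths are regarded as elements of the Skorokhod space, where convergence to a
continuous limit is the same as locally uniform convergence.

We use two standard theorems~\cite{Kal02}. By Donsker's theorem, if $\Pi$ is a
rate-one Poisson counting process with $\Pi_0=0$, then
$s\mapsto(\Pi_{Ls}-Ls)/\sqrt L$ converges in distribution to a standard Brownian
motion. By Skorokhod's representation theorem, a sequence that converges in
distribution in a Polish space can be realized, together with its limit, so that it
converges a.s.

\subsection{Finitely many paths}

\begin{prop}
\label{prop:finite}
For $x_1<\dots<x_n$, the paths $(B^{L,x_k})_{k\le n}$ converge jointly in
distribution to $(B^{x_k})_{k\le n}$.
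\end{prop}

\begin{proof}
Put $W^L_s=(Y_{Ls}-Ls)/\sqrt L$ and $X^{L,k}_s=(\Pi^k_{Ls}-Ls)/\sqrt L$.
By~\eqref{eq:Rdiscrete}, we may assume that the $B^{L,x_k}$ are obtained by the
coalescing rule from
\[
R^{L,k}_s=\inf_{\kappa_Lx_k\le r\le s}\bigl(W^L_r+X^{L,k}_s-X^{L,k}_r\bigr).
\]

We first check that $(X^{L,k},R^{L,k})_{k\le n}$ converges in distribution to
$(X^k,R^k)_{k\le n}$, given by~\eqref{eq:R}. For $\lambda=1$ this follows from
Donsker's theorem, since the infimum is a continuous function of the paths. For
$\lambda>1$, replace the infimum by the value at $r=\kappa_Lx_k$. Uniformly in $s$,
the error is at most
\[
\frac1{\sqrt L}\,\sup_{r\ge\ell x_k}
\bigl[(\Pi^k_r-\Pi^k_{\ell x_k})-(Y_r-Y_{\ell x_k})\bigr].
\]
This is the supremum of a random walk with negative drift, divided by $\sqrt L$. The
supremum is finite and its law does not depend on $L$, so the error vanishes in
probability. Also $\kappa_Lx_k\to0$, and $W^L_{\kappa_Lx_k}\to x_k$ by the law of
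large numbers. So Donsker's theorem again gives the claim. By the representation
theorem, we may assume that the convergence holds a.s.

We now show that $B^{L,x_k}\to B^{x_k}$ a.s., by downward induction on $k$. The case
$k=n$ has just been done. For $k<n$, let $c=\kappa x_{k+1}$ and
\[
\Delta_s=B^{x_{k+1}}_s-R^k_c-(X^k_s-X^k_c),\qquad s\ge c .
\]
On $[c,\tau_k)$ the path $R^k$ is strictly below $B^{x_{k+1}}$, so it undergoes no
reflection and has the increments of $X^k$. Thus
$\tau_k=\inf\{s\ge c:\Delta_s\le0\}$. The same is true of the analogous objects
$\tau^L_k$ and $\Delta^L$ for finite $L$, and $\Delta^L\to\Delta$ locally uniformly
by induction. It follows that $\liminf_L\tau^L_k\ge\tau_k$.

Suppose $\tau_k<\infty$. For a short while from time $\tau_k$ on, $B^{x_{k+1}}$
coincides with a single $R^i$, where $i>k$. Since $R^i-X^i$ is non-increasing, for
small $h>0$ we have
\[
\Delta_{\tau_k+h}\le(X^i-X^k)_{\tau_k+h}-(X^i-X^k)_{\tau_k}.
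\]
Now $\tau_k$ is a stopping time for the increments of $(W,X^1,\dots,X^n)$ after time
$\kappa x_1$. By the strong Markov property, a.s.\ for every $i>k$ the right-hand
side is negative for some arbitrarily small $h$. Hence
$\limsup_L\tau^L_k\le\tau_k$.

So $\tau^L_k\to\tau_k$, whether or not $\tau_k$ is finite. The paths $R^k$ and
$B^{x_{k+1}}$ are continuous, and they agree at $\tau_k$ when it is finite.
Therefore $B^{L,x_k}\to B^{x_k}$ locally uniformly.
\end{proof}

\subsection{Convergence cell by cell}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\D=M\Q$. By Proposition~\ref{prop:finite} and the representation theorem,
applied in a countable product of path spaces, we may assume that a.s.
\begin{equation}
\label{eq:as}
B^{L,x}\to B^x\quad\text{locally uniformly, for every } x\in\D .
\end{equation}
By~\eqref{eq:gaps}, these paths determine $\cP^L$ and $\cP^\infty$. From now on all
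starting points are taken in $\D$. For $a,b\in\D$ and finite $L$ this does not change
the quantities in~\eqref{eq:cell}, because $x\mapsto B^{L,x}_s$ is a
right-continuous step function. We use the same definitions for $L=\infty$.

First, there are no jams at points of $\D$. More precisely, for $L\le\infty$, a.s.
\begin{equation}
\label{eq:fixed}
x\mapsto B^{L,x}_s\ \text{ is constant near $c$, for all $c\in\D$ and $s>\kappa_Lc$.}
\end{equation}
For finite $L$ this holds because $\ell c\notin\y$. For $L=\infty$,
Lemma~\ref{lemma:count}, \eqref{eq:as} and Fatou's lemma show that $B^a$ and $B^b$
are apart at time $\kappa b+\theta$ with probability at most
$C((b-a)/\theta)^{1/2}$, when $b-a$ is small. Letting $a\uparrow c$ and
$b\downarrow c$, and then $\theta\downarrow0$, gives~\eqref{eq:fixed}.

Second, we read the jams off a grid. Fix $\theta=\frac13\min\bt$ and divide $[-M,M]$
into cells $I=[a,b]$ of equal length $\delta\le\min\{\theta,1\}$. Let $L$ be large
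or infinite. If $K^L_I=0$, all paths from $I$ have merged by time $r_L$, and
$m^L_{I,t}=0$. If $K^L_I=1$, then $y^L_I$ is interior to $I$ by~\eqref{eq:fixed}. By
time $r_L$, the paths from $I$ that start to the left of $y^L_I$ have merged with
$B^{L,a}$, and those that start to its right have merged with $B^{L,b}$. So
by~\eqref{eq:gaps}, \eqref{eq:later} and~\eqref{eq:fixed}, whenever $K^L_I\le1$ for
all cells,
\begin{equation}
\label{eq:list}
\cP^L=\bigl\{(t,y^L_I,m^L_{I,t})\,:\,t\in\bt,\ I\text{ a cell},\ m^L_{I,t}\in A\bigr\},
\end{equation}
and no point is listed twice.

For finite $L$, let $G^L$ be the event that, for every cell $I$ and every $t\in\bt$,
\[
K^L_I\le1
\qquad\text{and}\qquad
m^L_{I,t}\notin J:=\bigl((\varepsilon-\delta^2)^+,\,\varepsilon+\delta^2\bigr).
\]
There are $2M/\delta$ cells, so Lemmas~\ref{lemma:count} and~\ref{lemma:size} give
\begin{equation}
\label{eq:good}
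\liminf_{L\to\infty}P(G^L)\ge1-C'\sqrt\delta ,
\end{equation}
where $C'$ depends only on $\lambda$, $M$ and $\bt$.

Third, we pass to the limit in each cell. Fix a realization for which $G^L$ occurs
infinitely often, and let $L\to\infty$ through the values for which it occurs.
By~\eqref{eq:as}, a strict inequality $B^x_{r_\infty}<B^{x'}_{r_\infty}$ implies
$B^{L,x}_{r_L}<B^{L,x'}_{r_L}$ for large $L$. Hence $K^\infty_I\le1$ for all cells,
so~\eqref{eq:list} holds for $L=\infty$ and $\cP^\infty$ is finite. There are two
cases.
\begin{itemize}
\item If $K^\infty_I=0$, then $B^a=B^b$ from time $r_\infty$ on, and~\eqref{eq:as}
gives $m^L_{I,t}\to0=m^\infty_{I,t}$.
\item If $K^\infty_I=1$, take any $x<y^\infty_I<x'$ in $I\cap\D$. For large $L$ we
have $B^{L,x}_{r_L}<B^{L,x'}_{r_L}$, and since $K^L_I\le1$ this forces
$x\le y^L_I\le x'$. So $y^L_I\to y^\infty_I$, and~\eqref{eq:as} gives
$m^L_{I,t}\to m^\infty_{I,t}$.
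\end{itemize}
The numbers $m^L_{I,t}$ converge and avoid the open interval $J$. So they eventually
lie on the same side of $J$ as their limit, and then $m^L_{I,t}\in A$ if and only if
$m^\infty_{I,t}\in A$. By~\eqref{eq:list}, $\cP^L\to\cP^\infty$ along these values
of $L$.

Finally, we let $\delta\to0$. By~\eqref{eq:good}, $G^L$ occurs infinitely often with
probability at least $1-C'\sqrt\delta$, so $\cP^\infty$ is a.s.\ finite. Let $\rho$
be a metric for weak convergence of finite measures. We have shown that
$\rho(\cP^L,\cP^\infty)\,\one_{G^L}\to0$ a.s. Hence, for every $\gamma>0$,
\[
\limsup_{L\to\infty}P\bigl(\rho(\cP^L,\cP^\infty)>\gamma\bigr)\le C'\sqrt\delta .
\]
Since $\delta$ can be taken arbitrarily small, $\cP^L\to\cP^\infty$ in probability
under the coupling~\eqref{eq:as}, and therefore in distribution.
\end{proof}

\end{document}
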